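\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\NO}{\mathcal{NO}_{X}}
\newcommand{\Xt}[1]{\widetilde{X}_{#1}}
\newcommand{\phit}{\widetilde{\phi}}
\newcommand{\iotat}{\widetilde{\iota}\hskip1pt}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Cuntz-Nica-Pimsner algebras and nowhere dense sets]
{Cuntz-Nica-Pimsner algebras of product systems and nowhere dense sets}
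\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compactly aligned product system over a
quasi-lattice ordered group $(G,P)$. Sims and Yeend proved that,
when certain auxiliary left actions are injective, $X$ embeds
isometrically in its Cuntz-Nica-Pimsner algebra. We give a short
proof of their theorem. Their relations hold outside nowhere
dense subsets of $G$, for a topology invariant under left
translation, and the theorem reduces to the fact that the open
set $P$ is not nowhere dense. The same argument identifies the
kernel of the universal representation on the coefficient
algebra when the injectivity hypothesis is dropped.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give a short proof of the main theorem of Sims
and Yeend's paper \cite{SY}, under the same hypotheses. We first
describe the theorem and the existing approaches to it, so as to
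make clear which parts of the earlier arguments are retained and
which become unnecessary.

\subsection{Cuntz-Nica-Pimsner algebras}

Pimsner \cite{Pim} constructed a Toeplitz algebra and a
Cuntz-type quotient from a Hilbert bimodule over a $C^*$-algebra
$A$, and Katsura \cite{Kat} showed how to choose the quotient so
that it always contains a copy of $A$. Fowler \cite{Fow} developed
the Toeplitz theory for product systems $X$ over the
quasi-lattice ordered groups $(G,P)$ of Nica \cite{Nica}.

To obtain an analogue of Katsura's algebra in this setting, Sims
and Yeend introduced auxiliary bimodules $\Xt{s}$, $s \in P$.
Their algebra $\NO$ is defined by Nica covariance together with
all linear relations among compact operators which hold on
$\Xt{s}$ ``for large $s$''. Their main theorem
\cite[Theorem~4.1]{SY} says that if $A$ acts faithfully on each
$\Xt{s}$, then the universal representation $j_X : X \to \NO$ is
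isometric. Uniqueness theorems for $\NO$ were subsequently
obtained in \cite{CLSV}.

\subsection{Earlier proofs of injectivity}

The proof in \cite{SY} represents $X$ on an augmented Fock module
and analyses the ideal generated by the relations. Fowler's
spanning theorem \cite[Proposition~5.10]{Fow}, which rests on
compact alignment and Nica covariance, provides a spanning family
for this ideal. The norms of the spanning elements on the
$\Xt{s}$ are then estimated, in two cases according to whether a
certain least upper bound exists. Sims and Yeend point out
\cite[Remark~4.5]{SY} that the ordinary Fock module would serve
equally well, and Miao, Wang and Yuan \cite[Section~3]{MWY} carry
out that version of the argument for groupoids.

Sehnem \cite[Proposition~3.5]{Seh} proved that $A$ embeds in her
covariance algebra for every submonoid $P$ of a group. Her proof
uses the grading coming from a coaction of $G$, an ideal of the
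fixed-point algebra defined by a limit of seminorms, and a
description of the graded pieces of the ideal which it generates
\cite[Lemma~3.3]{Seh}. To draw conclusions about $\NO$, one must
also compare the two notions of covariance.

We keep Sims and Yeend's strategy of testing a quotient of the
Fock algebra on the modules $\Xt{s}$. From \cite[Section~3]{Seh}
we take the device of letting all of $G$ translate the indices of
the test modules. The new point is that ``for large $s$'' means
``outside a nowhere dense set'' for a left-invariant topology on
$G$. This lets us write down a suitable ideal directly: it is the
closure of the set of operators which \emph{vanish} on $\Xt{s}$
for all $s$ outside a nowhere dense set. We never have to
describe the ideal generated by the relations, and so we need no
spanning theorem, no asymptotic norm estimates and no coaction.

Defining an ideal by a smallness condition on supports is an old
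idea. Pimsner's original construction \cite{Pim} does this with
the finite subsets of $\NN$, and Chen and Wang \cite{CW} do it
for uniform Roe algebras.

\subsection{Outline of the paper}

Section~\ref{sec:defs} contains background on product systems and
the Fock representation. In Section~\ref{sec:CNP} we recall the
definition of $\NO$, introduce the topology, and check two
sufficient conditions for $A$ to act faithfully on the $\Xt{s}$.
The main result, Theorem~\ref{thm:main}, is proved in
Section~\ref{sec:main}. Section~\ref{sec:kernel}, which is not
needed for that proof, gives a necessary and sufficient condition
for $j_X$ to be isometric, and shows that it is strictly weaker
than the hypothesis of \cite{SY}. None of the results of
\cite{SY} is used.

\section{Definitions}\label{sec:defs}

We follow the conventions of \cite{SY}, and use the elementary
theory of Hilbert modules \cite{Lan} without comment. We write
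$\Ll(Y)$ and $\Kk(Y)$ for the adjointable and the compact
operators on a Hilbert module $Y$, and $x \otimes y^*$ for the
operator $z \mapsto x\langle y,z\rangle$.

\subsection{Semigroups and product systems}

Let $P$ be a submonoid of a group $G$ with $P \cap P^{-1} =
\{e\}$, and write $g \le h$ when $h \in gP$. The pair $(G,P)$ is
\emph{quasi-lattice ordered} if any two elements of $G$ with a
common upper bound in $P$ have a least such bound. Thus for $p,q
\in P$, the set $pP \cap qP$ is either empty or equal to $(p \vee
q)P$ for a unique $p \vee q \in P$.

A \emph{product system} over $(G,P)$ with coefficient algebra $A$
is a semigroup $X = \bigsqcup_{p \in P} X_p$ in which each $X_p$
is a right Hilbert $A$-module with a left action $\phi_p : A \to
\Ll(X_p)$. One requires that $X_e$ be the standard bimodule $A$,
that multiplication by elements of $X_e$ give the module actions,
and that multiplication induce an isomorphism of Hilbert
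bimodules $X_p \otimes_A X_q \cong X_{pq}$ whenever $p \ne e$.
The left actions may be degenerate.

For $e \ne p \le r$, the homomorphism $\iota^r_p : \Ll(X_p) \to
\Ll(X_r)$ is given by $\iota^r_p(T)(xy) = (Tx)y$ for $x \in X_p$
and $y \in X_{p^{-1}r}$. We identify $\Kk(X_e)$ with $A$ and put
$\iota^r_e = \phi_r$, and we put $\iota^r_p = 0$ if $p \not\le
r$. Associativity gives $\iota^r_q \circ \iota^q_p = \iota^r_p$
for $p \le q \le r$. The system is \emph{compactly aligned} if
\[
S \vee T := \iota^{p \vee q}_p(S)\,\iota^{p \vee q}_q(T)
\]
is compact whenever $S \in \Kk(X_p)$, $T \in \Kk(X_q)$ and $pP
\cap qP \ne \emptyset$.

\subsection{Representations and Nica covariance}

A \emph{representation} of $X$ in a $C^*$-algebra $C$ is a
multiplicative map $\psi : X \to C$ which is linear on each
$X_p$, is a $*$-homomorphism on $A$, and satisfies
$\psi(x)^*\psi(y) = \psi(\langle x,y\rangle)$ for $x,y \in X_p$.
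It induces homomorphisms $\psi^{(p)} : \Kk(X_p) \to C$ with
$\psi^{(p)}(x \otimes y^*) = \psi(x)\psi(y)^*$
\cite[p.~202]{Pim}; in particular $\psi^{(e)} = \psi|_A$. When
$X$ is compactly aligned, $\psi$ is \emph{Nica covariant} if, for
$S \in \Kk(X_p)$ and $T \in \Kk(X_q)$,
\begin{equation}\tag{N}
\psi^{(p)}(S)\psi^{(q)}(T) =
\begin{cases}
\psi^{(p \vee q)}(S \vee T) & \text{if $pP \cap qP \ne \emptyset$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{The Fock representation}\label{sec:Fock}

The material in this subsection is due to Fowler \cite{Fow}. We
include the verifications because we allow degenerate left
actions.

Let $F(X) = \bigoplus_{r \in P} X_r$. For $x \in X_p$, left
multiplication by $x$ defines an adjointable operator $l(x)$ on
$F(X)$. Indeed, if $p = e$ then $l(x) = \bigoplus_r \phi_r(x)$.
If $p \ne e$, then multiplication identifies $X_p \otimes_A F(X)$
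with the direct summand $\bigoplus_{r \ge p} X_r$, and $l(x)$
with the map $\xi \mapsto x \otimes \xi$, whose adjoint is $y
\otimes \xi \mapsto \langle x,y\rangle\xi$. In both cases
$l(x)^*l(y) = l(\langle x,y\rangle)$ for $y \in X_p$, so $l$ is a
representation, and
\begin{equation}\label{eq:degree}
l(x)X_r \subset X_{pr}, \qquad
l(x)^*X_r \subset
\begin{cases}
X_{p^{-1}r} & \text{if $p \le r$,}\\
\{0\} & \text{otherwise.}
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{eq:diagonal}
l^{(p)}(T) = \bigoplus_{r \in P} \iota^r_p(T)
\quad\text{for $T \in \Kk(X_p)$.}
\end{equation}
This is clear for $p = e$. For $p \ne e$ it is enough to consider
$T = x \otimes y^*$. Then both sides vanish on $X_r$ unless $p
\le r$, and both send $zz'$ to $x\langle y,z\rangle z'$ for $z
\in X_p$ and $z' \in X$.

If $X$ is compactly aligned, then $l$ is Nica covariant: by
\eqref{eq:diagonal}, each side of (N) acts on $X_r$ as
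$\iota^r_p(S)\iota^r_q(T)$ if $r \in pP \cap qP$, and as zero
otherwise.

\section{Cuntz-Nica-Pimsner covariance and nowhere dense sets}
\label{sec:CNP}

We begin with the definitions from \cite[Section~3]{SY}. Let $X$
be compactly aligned. For $s,t \in P$, put
\[
I_t = \bigcap_{e < r \le t} \ker\phi_r
\qquad\text{and}\qquad
\Xt{s} = \bigoplus_{r \in P,\ r \le s} X_r I_{r^{-1}s} \subset F(X).
\]
Here $I_e = A$, and $X_r I_t$ is the closed span of the products
$ya$ with $y \in X_r$ and $a \in I_t$. Adjointable operators are
$A$-linear, so for $T \in \Kk(X_p)$ the operator $\bigoplus_r
\iota^r_p(T)$ restricts to an operator $\iotat^s_p(T) \in
\Ll(\Xt{s})$. The left action of $A$ on $\Xt{s}$ is $\phit_s =
\iotat^s_e$. By \eqref{eq:diagonal},
\begin{equation}\label{eq:restrict}
\iotat^s_p(T) = l^{(p)}(T)|_{\Xt{s}}
\qquad\text{and}\qquad
\phit_s(a) = l(a)|_{\Xt{s}}.
\end{equation}

A statement about $s \in P$ holds \emph{for large $s$} if above
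each $q \in P$ there is an $r$ such that the statement holds for
every $s \ge r$. A representation $\psi$ is \emph{CNP-covariant}
if it is Nica covariant and, for all finite $F \subset P$ and all
$T_p \in \Kk(X_p)$, $p \in F$,
\begin{equation}\tag{CP}
\sum_{p \in F} \iotat^s_p(T_p) = 0 \text{ for large $s$}
\quad\Longrightarrow\quad
\sum_{p \in F} \psi^{(p)}(T_p) = 0.
\end{equation}
The \emph{Cuntz-Nica-Pimsner algebra} $\NO$ is the universal
$C^*$-algebra generated by a CNP-covariant representation $j_X$.
So every CNP-covariant representation is the composition of $j_X$
with a homomorphism. Sims and Yeend make these definitions only
when every $\phit_s$ is injective, but they make sense in
general.

Now call $U \subset G$ \emph{open} if $UP \subset U$. This is the
Alexandrov topology of the order $\le$, and the sets $gP$ form a
base for it. \emph{Left translations are homeomorphisms, and $P$
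is a nonempty open set.} Recall that a set $N$ is nowhere dense
if every nonempty open set has a nonempty open subset which
misses $N$. Subsets, finite unions and left translates of nowhere
dense sets are therefore nowhere dense.

\begin{lemma}\label{lem:large}
Let $(G,P)$ be quasi-lattice ordered. A set $N \subset P$ is
nowhere dense in $G$ if and only if $s \notin N$ for large $s$.
\end{lemma}
\begin{proof}
The first condition says that for each $g \in G$ there is $r \ge
g$ with $rP \cap N = \emptyset$. The second says the same for
each $g \in P$. Assume the second, and let $g \in G$. If $gP$
misses $N$, take $r = g$. Otherwise choose $q \in gP \cap N
\subset P$, and take $r \ge q$ with $rP \cap N = \emptyset$.
\end{proof}

We finish this section with the two sufficient conditions for
injectivity of the $\phit_s$ given in \cite[Lemma~3.15]{SY}. One
of them is the following property of $P$:
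\begin{equation}\label{eq:max}
\parbox{0.8\textwidth}{each nonempty subset of $P$ with an upper
bound in $P$ has a maximal element.}
\end{equation}
The choice of $p$ in the next proof is that of \cite{SY}; an
explicit vector replaces their approximation argument.

\begin{lemma}\label{lem:injective}
Let $X$ be a compactly aligned product system over $(G,P)$. If
all the $\phi_p$ are injective, or if \eqref{eq:max} holds, then
all the $\phit_s$ are injective.
\end{lemma}
\begin{proof}
Fix $s \in P$ and a nonzero $a \in A$. The set $\{p \in P : p \le
s,\ \phi_p(a) \ne 0\}$ contains $e$. Under either hypothesis it
has a maximal element $p$ (under the first, $p = s$). Choose $x
\in X_p$ with $y := ax \ne 0$, and let $c = \langle y,y\rangle$.
If $e < r \le p^{-1}s$ and $z \in X_r$, then $yz = a(xz) = 0$ by
maximality, so $\langle z,\phi_r(c)z\rangle = \langle
yz,yz\rangle = 0$. As $c \ge 0$, this gives $\phi_r(c) = 0$.
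Hence $c \in I_{p^{-1}s}$ and $xc \in \Xt{s}$. Since $\langle y,
a(xc)\rangle = c^2 \ne 0$, we have $\phit_s(a) \ne 0$.
\end{proof}

\section{Injectivity of the universal representation}\label{sec:main}

The following is \cite[Theorem~4.1]{SY}.

\begin{theorem}\label{thm:main}
Let $X$ be a compactly aligned product system over a
quasi-lattice ordered group $(G,P)$. If $\phit_s$ is injective
for every $s \in P$, then $\|j_X(x)\| = \|x\|$ for every $x \in
X$. This applies in particular when all the $\phi_p$ are
injective, and when $P$ satisfies \eqref{eq:max}.
\end{theorem}

We obtain an isometric CNP-covariant representation by factoring
out the operators with nowhere dense support.

\begin{notation}
Let $B \subset \Ll(F(X))$ be the $C^*$-algebra generated by
$l(X)$. For $g \in G$, let
\[
\Xt{g} = \clsp\bigcup\{X_r I_t : r,t \in P,\ rt = g\}.
\]
This agrees with the earlier definition for $g \in P$, and is
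$\{0\}$ for $g \notin P$. For $b \in B$, let $\supp b = \{g \in
G : b\Xt{g} \ne \{0\}\} \subset P$, and define
\[
J = \{b \in B : \supp b \text{ is nowhere dense}\}.
\]
\end{notation}

\begin{prop}\label{prp:ideal}
Let $X$ be a compactly aligned product system over $(G,P)$. Then
the norm closure $\overline{J}$ is an ideal of $B$, and $\psi(x)
= l(x) + \overline{J}$ defines a CNP-covariant representation of
$X$ in $B/\overline{J}$.
\end{prop}
\begin{proof}
Let $x \in X_p$. By \eqref{eq:degree} and $A$-linearity, $l(x)$
maps $X_r I_t$ into $X_{pr}I_t$, while $l(x)^*$ maps it into
$X_{p^{-1}r}I_t$ if $p \le r$ and to zero otherwise. So
$l(x)\Xt{g} \subset \Xt{pg}$ and $l(x)^*\Xt{g} \subset
\Xt{p^{-1}g}$ for all $g \in G$. For $b,c \in B$ we therefore
have
\begin{equation}\label{eq:supports}
\begin{aligned}
\supp(b+c) &\subset \supp b \cup \supp c,
 &\quad \supp(b\,l(x)) &\subset p^{-1}\supp b,\\
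\supp(cb) &\subset \supp b,
 &\quad \supp(b\,l(x)^*) &\subset p\supp b.
\end{aligned}
\end{equation}
Thus $J$ is a left ideal of $B$ which is stable under right
multiplication by the dense $*$-subalgebra generated by $l(X)$.
Hence $\overline{J}$ is a closed two-sided ideal.

Since $l$ is a Nica covariant representation, so is $\psi$.
Suppose that $\sum_{p \in F} \iotat^s_p(T_p) = 0$ for large $s$.
By \eqref{eq:restrict} and Lemma~\ref{lem:large}, this says
precisely that $\sum_{p \in F} l^{(p)}(T_p) \in J$. So $\psi$
satisfies (CP).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a \in A$ and $b \in J$. The nonempty open set $P$ is not
contained in the nowhere dense set $\supp b$, so $b$ vanishes on
$\Xt{s}$ for some $s \in P$. Restricting to $\Xt{s}$, and using
that the injective homomorphism $\phit_s$ is isometric, we obtain
\[
\|l(a) - b\| \ge \|\phit_s(a)\| = \|a\|.
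\]
Taking the infimum over $b \in J$ gives $\|\psi(a)\| \ge \|a\|$.
By Proposition~\ref{prp:ideal}, $\psi$ factors through $j_X$, so
$j_X$ is isometric on $A$. Hence $\|j_X(x)\|^2 = \|j_X(\langle
x,x\rangle)\| = \|x\|^2$ for all $x \in X$. The last assertion
follows from Lemma~\ref{lem:injective}.
\end{proof}

\begin{rmk}
The inclusions \eqref{eq:supports} take the place of the spanning
theorem, the estimates and the case analysis in
\cite[Proposition~4.4]{SY}. Least upper bounds and compact
alignment have been used only to state (N) and to check it for
$l$ in Section~\ref{sec:Fock}.
\end{rmk}

\section{Relationship to the hypothesis of Sims and Yeend}
\label{sec:kernel}

Example~3.16 of \cite{SY} shows that $j_X$ can fail to be
injective when some $\phit_s$ is not injective. Because
Proposition~\ref{prp:ideal} has no injectivity hypothesis, it
tells us exactly when this happens.

\begin{prop}\label{prp:kernel}
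Let $X$ be a compactly aligned product system over $(G,P)$, and
let $A_0 = \{a \in A : \phit_s(a) = 0 \text{ for large } s\}$.
Then $\ker(j_X|_A) = \overline{A_0}$. In particular, $j_X$ is
isometric if and only if $A_0 = \{0\}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:large}, $A_0 = \{a \in A : l(a) \in J\}$, so
$A_0$ is a subspace. Relation (CP) with $F = \{e\}$ shows that
$j_X$ vanishes on $\overline{A_0}$.

Conversely, let $a$ be a positive element of $\ker(j_X|_A)$, and
fix $\varepsilon > 0$. By Proposition~\ref{prp:ideal} we have
$l(a) \in \overline{J}$, so $\|l(a) - b\| < \varepsilon$ for some
$b \in J$. For $s \in P \setminus \supp b$ we then have
$\|\phit_s(a)\| < \varepsilon$, and so $\phit_s((a -
\varepsilon)_+) = 0$. Hence $(a - \varepsilon)_+ \in A_0$.
Letting $\varepsilon \to 0$ gives $a \in \overline{A_0}$, and the
kernel is spanned by its positive elements. The last assertion
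follows from $\|j_X(x)\|^2 = \|j_X(\langle x,x\rangle)\|$.
\end{proof}

It is therefore enough that $\phit_s$ be injective for all $s$ in
a single cone $qP$, $q \in P$. This can happen when the
hypothesis of Theorem~\ref{thm:main} fails, as the following
variation on \cite[Example~3.16]{SY} shows.

\begin{example}
Order $\ZZ^2$ lexicographically, and write $u = (1,0)$ and $v =
(0,1)$. Let $G = \ZZ^2 * \ZZ$, let $w$ be the positive generator
of the second factor, and let $P$ consist of the reduced words
all of whose syllables are positive. A free product of
quasi-lattice ordered groups is quasi-lattice ordered (see
\cite{LR, Nica}), so $(G,P)$ is quasi-lattice ordered.

The homomorphism $G \to \ZZ$ which sends $u$ and $w$ to $1$ and
$v$ to $0$ is nonnegative on $P$, and its zero set in $P$ is $V =
\{v^n : n \ge 0\}$. So for $p,q \in P$, we have $pq \in V$ if and
only if $p,q \in V$. Put $X_p = \CC$ for $p \in V$ and $X_p =
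\{0\}$ otherwise. Multiplication of complex numbers makes $X$ a
product system with $A = \CC$, and it is compactly aligned
because its fibres are finite-dimensional.

For $r \in V$ we have $v \le r^{-1}u$, and so $I_{r^{-1}u}
\subset \ker\phi_v = \{0\}$. Hence $\Xt{u} = \{0\}$, and
$\phit_u$ is not injective. Now let $s \in wP$. For $n \ge 1$,
the reduced word $v^{-n}s$ begins with a negative syllable, so
$v^n \not\le s$. Thus $X_r = \{0\}$ whenever $e < r \le s$. It
follows that $I_s = \CC$, so $X_e \subset \Xt{s}$ and $\phit_s$
is injective. Hence $A_0 = \{0\}$, and $j_X$ is isometric by
Proposition~\ref{prp:kernel}.
\end{example}

\end{document}
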